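\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\WR}{W_{\rm R}}
\newcommand{\WL}{W_{\rm L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Geometric Modular Action is Equivalent\\ to Lorentz Covariance for Wightman Fields,\\ but Wedge Duality is Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Wightman fields in $d\geq3$ space-time dimensions that are only assumed to be covariant under translations. Interaction, infinitely many components and zero mass are allowed. The modular group of a wedge is shown to move each field within a finite dimensional space. From this we deduce that the condition of geometric modular action (CGMA), modular covariance, and Lorentz covariance with finite multiplets are equivalent. For generalized free fields with $N<\infty$ components they are also equivalent to local action of the modular groups, and we determine exactly when wedge duality holds. Duality implies Lorentz covariance if $N=1$. For every $N\geq2$, every $d\geq3$ and every mass there is a counterexample.
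\end{abstract}

\section{Introduction}

For Wightman fields that transform under finite dimensional representations of the Lorentz group, the modular objects of a wedge algebra in the vacuum state are boosts and reflections \cite{BW}. Without Lorentz covariance they still act in this way on the translations \cite{B1}, but in more than two dimensions they need not act geometrically on the observables \cite{Y}.

Several authors have taken a geometric action as the starting point. If the modular groups act as boosts (modular covariance), they generate a representation of the Poincar\'e group, and the conjugations act as reflections \cite{BGL,GL,MN}. The CGMA of Buchholz, Dreyer, Florig and Summers \cite{BDFS} is an assumption on the conjugations alone. It leads to a representation of the Poincar\'e group in $d=4$, but in the general setting of \cite{BDFS} it does not imply modular covariance. For this one adds the modular stability condition, which asks that the modular groups lie in the group generated by the conjugations. Kuckert \cite{Ku} showed that a geometric action of either modular object on a vacuum net can only be the expected one. Other criteria for modular covariance, such as \cite{B2,Mu}, presuppose Poincar\'e covariance.

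The result closest to ours is due to Gaier and Yngvason \cite{GY}. They proved that CGMA, wedge duality, local action of the modular groups and Lorentz covariance are equivalent for a {\it generalized free} field with {\it one} Hermitian component, if $d\geq4$, or if $d=3$ and there is a mass gap. Here we ask how much of this survives without these restrictions.

The equivalence of CGMA and Lorentz covariance needs none of them. It holds for interacting fields with any number of components in all $d\geq3$, and modular covariance and modular stability follow. Local action of the modular groups is equivalent to these conditions for all generalized free fields with finitely many components. Wedge duality, on the other hand, is strictly weaker as soon as there are two components. The complete statement is Theorem \ref{main}. One implication is left undecided: we do not know whether local action implies the other conditions for fields that are not generalized free or have infinitely many components.

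The main tool is Theorem \ref{weights}, which decomposes a field into finitely many eigenvectors of a modular group. It is a Hilbert space counterpart of the classical fact that translation invariant Wightman functions are finite sums of Lorentz covariant ones \cite{BEG,BV}. We apply it to pairs of wedges with a common light ray, the configuration behind Wiesbrock's modular intersections \cite{Wi}. Our treatment of generalized free fields is a matrix version of the factorization method of \cite{Y,GY}. The counterexample is built on a matrix that Parimala \cite{P} found in the theory of quadratic forms.

\section{Definition of the fields and of the conditions}

Let $d\geq3$, and let $\Phi_\alpha$ be a finite or countable family of Hermitian, tempered Wightman fields on a Hilbert space $\HH\neq\CC\Omega$. They are covariant under translations $T(a)=e^{iP\cdot a}$ that satisfy the spectrum condition. The vacuum $\Omega$ is cyclic and is the only invariant vector up to a factor. We normalize the one point functions to zero. Test functions are real and of compact support, and $\tilde f(p)=\int f(x)e^{ip\cdot x}dx$.

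Let $\MM(\OO)$ be the smallest von Neumann algebra with which the closures of all $\Phi_\alpha(f)$, $\supp f\subset\OO$, are affiliated. As usual we assume that this net is local. By the Reeh-Schlieder theorem each wedge algebra $\MM(W)$ has modular objects $\Delta_W,J_W$ with respect to $\Omega$. We write $H(W)$ for the closure of $\MM(W)_{\rm sa}\Omega$. A prime on a real subspace denotes the symplectic complement, so that $H(W')\subset H(W)'$. For the elementary theory of such subspaces see \cite{L}.

Let $\WW_0$ be the set of wedges whose edge contains the origin. Each $W\in\WW_0$ is spanned by its edge and by positive multiples of two light-like vectors, a future directed $\ell_1$ and a past directed $\ell_2$. For $\WR=\{|x_0|<x_1\}$ we take $\ell_{1,2}=(\pm1,1,0,\dots,0)$, and we put $\WL=\WR'$. The boost $\Lambda_W(t)$ and the reflection $j_W$ fix the edge, and multiply $\ell_{1,2}$ by $e^{\mp2\pi t}$ and by $-1$ respectively. For other wedges they are defined by translation. Borchers' theorem \cite{B1} states that for $W\in\WW_0$
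\begin{equation}\label{bor}
\Delta_W^{it}T(a)\Delta_W^{-it}=T(\Lambda_W(t)a),\qquad J_WT(a)J_W=T(j_Wa).
\end{equation}
Hence the kernel of $T$ is a Lorentz invariant proper closed subgroup of $\RR^d$, so $T$ is faithful. The eigenvalues of $P$ form a countable Lorentz invariant set, so $0$ is the only one.

We shall compare the following conditions.
\begin{itemize}
\item {\it CGMA}: for all wedges $W,W_1$ the algebra $J_W\MM(W_1)J_W$ is the algebra of some wedge. This is the form used in \cite{GY}; no continuity or transitivity is required.
\item {\it Modular covariance}: $\Delta_W^{it}\MM(W_1)\Delta_W^{-it}=\MM(\Lambda_W(t)W_1)$ for all $W,W_1,t$.
\item {\it Lorentz covariance}: $T$ extends to a continuous unitary representation $U$ of the proper orthochronous Poincar\'e group which fixes $\Omega$ and satisfies $U(g)\MM(W)U(g)^*=\MM(gW)$. Moreover, for each $\alpha$ the distributions $x\mapsto U(\Lambda)\Phi_\alpha(\Lambda^{-1}x)\Omega$, with $\Lambda$ in the Lorentz group, span a finite dimensional real space.
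\item {\it Local action}: for every $W$, $t$ and bounded $\OO$ there is a bounded $\OO_1$ such that $\Delta_W^{it}\MM(\OO)\Delta_W^{-it}\subset\MM(W_1)$ for all wedges $W_1\supset\OO_1$. This is implied by local action in the sense of \cite{GY}.
\item {\it Wedge duality}: $\MM(W)'=\MM(W')$ for all $W$.
\end{itemize}
Lorentz covariance thus means that each field belongs to a finite multiplet localized in the same wedge algebras. One cannot demand that the given fields already fill these multiplets, since the pair $(\phi,\partial_1\phi)$ has the same wedge algebras as the free field $\phi$.

\medskip\noindent{\bf Pointlike vectors.}
Let $\HH_{-n}$ be the completion of $\HH$ in the norm $\|(1+P_0)^{-n}\,\cdot\,\|$. For $\psi\in\HH_{-n}$ put $\psi(f)=\tilde f(P)\psi\in\HH$. We call $\psi$ {\it pointlike} if $\psi(f)\in H(W)$ whenever $\supp f\subset W$. The pointlike elements of $\HH_{-n}$ form a real vector space $\FF_n$. Temperedness gives $\Phi_\alpha(f)\Omega=\psi^\alpha(f)$ with $\psi^\alpha\in\FF_n$ for some $n$ depending on $\alpha$.

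Let $V$ be unitary or antiunitary with $VT(a)V^{-1}=T(\Lambda a)$. By the spectrum condition $V$ acts boundedly on $\HH_{-n}$, with a bound that is locally uniform in $\Lambda$. For $\Lambda=1$ it acts isometrically. We have $V\psi(f)=(V\psi)(f\circ\Lambda^{-1})$. So if $V$ fixes $\Omega$ and maps each $\MM(W)$ onto $\MM(\Lambda W)$, then $V\FF_n=\FF_n$.

\medskip\noindent{\bf Generalized free fields.}
These are the Gaussian fields with components $\Phi_1,\dots,\Phi_N$, $N<\infty$, and a tempered two point function
\begin{equation}\label{two}
\|\Phi(f)\Omega\|^2=\int d\rho(m^2)\int d^dp\;\Theta(p_0)\delta(p^2-m^2)\,\tilde f(p)^*M(p,m^2)\tilde f(p),
\end{equation}
where $f=(f_1,\dots,f_N)$. Here $\rho$ is a positive tempered measure, and $M$ is an $N\times N$ matrix of polynomials in $p$ that depends measurably on $m$. We drop the argument $m^2$. The matrix is positive semidefinite on the real mass shell, and $M(-p)=M(p)^T$. For $N=1$ these are the models of \cite{GY}.

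The complex mass shell $Q_m=\{p\in\CC^d:p^2=m^2\}$ is irreducible. Let $r=r(m)$ be the maximal rank of $M$ on it, and put
\[
Z_m=\{p\in Q_m:\operatorname{rank}M(p)<r\}.
\]
Let $K(W)$ be the closure of $\{\Phi(f)\Omega:\supp f\subset W\}$ in the one-field space $\HH^{(1)}$. Then $K(W)=H(W)\cap\HH^{(1)}$. The algebras $\MM(W)$, $\MM(W)'$ and the modular objects arise by second quantization from $K(W)$, $K(W)'$ and their modular objects \cite{EO}.

\section{Computation of the modular objects for wedge algebras}

We begin with arbitrary fields. Neither duality nor any geometric action is assumed.

\begin{thm}\label{weights}
Let $W\in\WW_0$ and $\psi\in\FF_n$. There are $\psi_k\in\HH_{-n}$, $k=-n,\dots,n$, such that
\begin{equation}\label{dec}
\Delta_W^{it}\psi=\sum_ke^{2\pi kt}\psi_k,\qquad J_W\psi=\sum_k(-1)^k\psi_k .
\end{equation}
Each $\psi_k$ is a real linear combination of finitely many vectors $\Delta_W^{it_j}\psi$, and $\Delta_W^{it}\psi_k=e^{2\pi kt}\psi_k$.
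\end{thm}

\begin{proof}
We omit the index $W$ and put $D_j=iP\cdot\ell_j$. Since $\ell_1-\ell_2$ is time-like, $|(1\pm D_1)(1\pm D_2)|\geq c(1+P_0)$ with $c>0$. Hence
\[
\xi_\pm=(1\mp D_1)^{-n}(1\mp D_2)^{-n}\psi
\]
belong to $\HH$. The operator $(1-D_j)^{-1}=\int_0^\infty e^{-s}T(s\ell_j)ds$ maps $H(W)$ into itself. Thus $\xi_+(f)\in H(W)$ for $\supp f\subset W$. Letting $f$ tend to the delta function at the origin we get $\xi_+\in H(W)$. In the same way $\xi_-\in H(W)'$.

Consequently $\Delta^{it}\xi_+$ has a bounded analytic extension to the strip $-\frac12<\im t<0$, continuous up to the boundary, and $\Delta^{1/2}\xi_+=J\xi_+$. The same holds for $\Delta^{it}\xi_-$ in the strip $0<\im t<\frac12$, with $\Delta^{-1/2}\xi_-=J\xi_-$. By (\ref{bor}), for real $t$,
\[
\Delta^{it}\psi=(1\mp e^{-2\pi t}D_1)^n(1\mp e^{2\pi t}D_2)^n\Delta^{it}\xi_\pm .
\]
These two formulas extend $\Delta^{it}\psi$ to the strip $|\im t|\leq\frac12$, as an analytic function with values in $\HH_{-2n}$ that is $O(e^{2\pi n|{\rm Re}\,t|})$. Since $JD_jJ=-D_j$, its value at $t\mp\frac i2$, for real $t$, is
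\[
\Delta^{it}(1\pm D_1)^n(1\pm D_2)^nJ\xi_\pm=\Delta^{it}J\psi .
\]
The two boundary values agree. The function is therefore holomorphic in $\lambda=e^{2\pi t}\in\CC\setminus\{0\}$ and is $O(|\lambda|^n+|\lambda|^{-n})$. So it is a Laurent polynomial, and its value at $\lambda=-1$ is $J\psi$. This proves (\ref{dec}). The last assertions follow by interpolation and from the group law.
\end{proof}

We call $\psi_k$ the {\it weight components} of $\psi$. In general they are not pointlike.

For a generalized free field they can be computed. We take $W=\WR$; for another wedge one replaces $M(p)$ by $M(\Lambda p)$. On the mass shell we use the coordinates $z=p_0-p_1$ and $\hat p=(p_2,\dots,p_{d-1})$, so that $p_0+p_1=(m^2+\hat p^2)/z$. For fixed $m$ and real $\hat p$ the matrix $M$ becomes a Laurent polynomial $R(z)$, which is positive semidefinite for real $z\neq0$. Its generic rank is $r$ for almost all $\hat p$.

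Let $\CC_\pm$ be the open upper and lower half planes. By the spectral factorization theorem \cite{Yo} there is an $r\times N$ matrix $F(z)=\sum_kF_k(\hat p)z^k$ of Laurent polynomials with
\begin{equation}\label{fac}
R(z)=F(\bar z)^*F(z),\qquad \operatorname{rank}F(z)=r\quad\hbox{for all }z\in\CC_+ .
\end{equation}
For given degree and rank these are semialgebraic conditions on the coefficients of $R$ and $F$. We can therefore choose $F$ as a semialgebraic function of $R$ (definable choice, \cite{vdD}). Then $F$ is measurable in $(m,\hat p)$, and semialgebraic in $\hat p$ for fixed $m$. We make this choice for $p_2>0$, and put $F(z,-\hat p)=\overline{F(-\bar z,\hat p)}$. This is compatible with (\ref{fac}) because $M(-p)=M(p)^T$. Thus $F(-p)=\overline{F(p)}$ for real $p$.

The map $\Phi(f)\Omega\mapsto F\tilde f$ identifies $\HH^{(1)}$ with the space of $\CC^{r(m)}$-valued functions that are square integrable for $d\rho\,d\hat p\,dz/2z$, $z>0$. We always extend such functions to $z<0$ by $\varphi(-p)=\overline{\varphi(p)}$. Let $K_\pm$ be the real subspace of those $\varphi$ for which $z^{-1/2}\varphi$ lies in the Hardy space $H^2(\CC_\pm)$ for almost all $(m,\hat p)$. For the covariant field with $M=F=1$, the Bisognano-Wichmann theorem says that $K(\WR)=K_+$ and $K(\WL)=K_-=K_+'$.

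\begin{thm}\label{gff}
For any measurable $F$ with (\ref{fac}) and $F(-p)=\overline{F(p)}$ we have $K(\WR)=K_+$. Hence
\[
(\Delta_{\WR}^{it}\varphi)(z,\hat p)=\varphi(e^{-2\pi t}z,\hat p),\qquad (J_{\WR}\varphi)(z,\hat p)=\overline{\varphi(z,-\hat p)} .
\]
The vector $\psi^\alpha$ is the $\alpha$-th column of $F$, and its weight components are the $\alpha$-th columns of the matrices $F_kz^k$.
\end{thm}

\begin{proof}
For fixed $(m,\hat p)$ the entries of $F\tilde f$ are Fourier transforms of combinations of derivatives of $f$. Hence $K(\WR)\subset K_+$. It remains to show that every $\eta\in K(\WR)'$ lies in $K_-$.

By (\ref{bor}), bounded real functions of $(m^2,|\hat p|)$ commute with the modular objects, so they preserve $K(\WR)'$. We may thus assume that $m$, $|\hat p|$ and the degree and coefficients of $M$ are bounded on the support of $\eta$. The vector $\eta_1=(1+D_1)^{-n}(1+D_2)^{-n}\eta$ also lies in $K(\WR)'$. Since $\|F\|^2=\|M\|$, the function $F^*\eta_1$ is square integrable for large $n$. It is symplectically orthogonal to all $\tilde f$ with $\supp f\subset\WR$. By the case $M=1$, therefore, $z^{-1/2}F^*\eta_1\in H^2(\CC_-)$ for almost all $(m,\hat p)$.

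The matrix $F(\bar z)^*$ has rank $r$ throughout $\CC_-$, so it has a rational left inverse without poles in $\CC_-$. Also $D_1$ and $D_2$ are multiples of $z$ and $z^{-1}$. Thus $z^{-1/2}\eta$ is the product of an $H^2(\CC_-)$ function and a rational matrix without poles in $\CC_-$. It belongs to the Smirnov class and is square integrable on $\RR$, so it is in $H^2(\CC_-)$.
\end{proof}

\section{Duality and modular action for a fixed wedge}

The first lemma holds for arbitrary fields. It allows us to recognize the modular group.

\begin{lm}\label{rigid}
Let $W\in\WW_0$, and let $S$ be a dense subset of $(0,\infty)$ containing $1$. For $s\in S$ define $t$ by $s^2=e^{-2\pi t}$. Let $h(s)$ be unitaries with $h(1)=1$ and
\[
h(s)\Omega=\Omega,\quad h(s)\MM(W)h(s)^*=\MM(W),\quad h(s)T(a)h(s)^*=T(\Lambda_W(t)a).
\]
Suppose that each $h(s)\psi^\alpha$ is a Laurent polynomial in $s$ with pointlike coefficients. Then $h(s)=\Delta_W^{it}$.
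\end{lm}

\begin{proof}
The unitary $V=\Delta_W^{-it}h(s)$ commutes with the translations, so the norm of $V\psi^\alpha$ in $\HH_{-n}$ does not depend on $s$. By Theorem \ref{weights}, $V\psi^\alpha$ is a Laurent polynomial in $s$. Being bounded it is constant, and hence equal to $\psi^\alpha$.

Let $X$ be the closure of $\Phi_\alpha(f)$ with $\supp f\subset W$. We have shown that $VX\Omega=X\Omega$. Let $\xi$ be a vector in the Wightman domain with $V\xi=\xi$. For $B\in\MM(W)'$ also $V^*BV\in\MM(W)'$, and so
\[
\langle B\Omega,VX\xi\rangle=\langle V^*BV\Omega,X\xi\rangle=\langle V^*BVX\Omega,\xi\rangle=\langle BX\Omega,\xi\rangle=\langle B\Omega,X\xi\rangle .
\]
Thus $VX\xi=X\xi$. By induction $V$ fixes all vectors obtained from $\Omega$ by polynomials in the fields localized in $W$. These are dense, so $V=1$.
\end{proof}

In the rest of this section the field is a generalized free field.

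\begin{prop}\label{dual}
The following are equivalent.
\begin{itemize}
\item[(i)] $\MM(\WR)'=\MM(\WL)$.
\item[(ii)] $K(\WR)'\subset K(\WL+a)$ for some $a\in\RR^d$.
\item[(iii)] For almost all $(m,\hat p)$ the matrix $R(z)$ has rank $r$ at every non-real $z$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{fac}), condition (iii) says that $F$ has rank $r$ in $\CC_-$ as well. The proof of Theorem \ref{gff} then applies to $\WL$ and gives $K(\WL)=K_-=K(\WR)'$, which is (i). Clearly (i) implies (ii).

Assume (ii), and let $\varphi\in K_-$. Then $e^{-ip\cdot a}\varphi$ is a limit of vectors $F\tilde f_j$ with $\supp f_j\subset\WL$. After multiplication by $z^{-1/2}$, a subsequence converges in $H^2(\CC_-)$ for almost all $(m,\hat p)$, and therefore at every point of $\CC_-$. Since holomorphic functions are determined by their boundary values, $\varphi(z)$ lies in the range of $F(z)$ for all $z\in\CC_-$. We apply this to the vectors $\varphi=\gamma(m^2,|\hat p|)\,iz(1+iz)^{-2}v_j$, where $\gamma>0$ decreases rapidly and $v_j$ is the standard basis of $\CC^r$. It follows that $F(z)$ is onto.
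\end{proof}

Let $\BB$ be a closed ball about the origin, possibly of radius zero. We say that a vector $\chi$ in the completion $\HH^{(1)}_{-n}$ of $\HH^{(1)}$ is {\it localized in} $\BB$ if $\chi(f)\in K(W)$ whenever $\supp f+\BB\subset W$.

\begin{lm}\label{entire}
Let $\chi\in\HH^{(1)}_{-n}$ be polynomially bounded on each mass shell, and put $c=F^*\chi$. If $\chi$ is localized in $\BB$, then for $\rho$-almost all $m$
\begin{equation}\label{cauchy}
c(p)=A_0(\vec p\,)+p_0A_1(\vec p\,)
\end{equation}
almost everywhere on both sheets of the mass shell, with entire functions $A_0,A_1$. If $\chi$ is pointlike, these are polynomials. Conversely, if (\ref{cauchy}) holds with polynomials, then $\chi(f)\in K(W')'$ whenever $\supp f\subset W$.
\end{lm}

\begin{proof}
Put $C_m(x)=\int e^{ip\cdot x}c(p)\operatorname{sgn}(p_0)\delta(p^2-m^2)d^dp$. For a bounded real function $\gamma$,
\[
2i\im\langle\Phi(g)\Omega,\gamma(P^2)\chi(f)\rangle=\int d\rho(m^2)\gamma(m^2)\iint g(y)^TC_m(x-y)f(x)\,dx\,dy .
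\]
By (\ref{bor}), $\gamma(P^2)$ preserves every $K(W)$. If $\chi$ is localized in a ball of radius $b$, it follows that for almost all $m$ the distribution $C_m$ vanishes for $|\vec x|>|x_0|+2b$. It is a tempered solution of the Klein-Gordon equation, and its Cauchy data have support in $|\vec x|\leq2b$. Up to constants their Fourier transforms are $A_1$ and $A_0$. The first two claims now follow from the Paley-Wiener theorem. Conversely, if $c$ is a polynomial, then $C_m$ is a derivative of the free commutator function and vanishes for space-like $x$.
\end{proof}

\begin{prop}\label{loc}
Suppose that the modular group of $\WR$ acts locally. Then duality holds for $\WR$, and the weight components satisfy $\psi^\alpha_k(f)\in K(W')'$ for every wedge $W\supset\supp f$.
\end{prop}

\begin{proof}
Fix $t$. For $f$ supported in the unit ball,
\[
(\Delta_{\WR}^{it}\psi^\alpha)(f)=\Delta_{\WR}^{it}\Phi_\alpha(f\circ\Lambda_{\WR}(t))\Omega
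\]
lies in $K(W)$ for all wedges $W$ that contain a certain ball. By a partition of unity and translation covariance, $\Delta_{\WR}^{it}\psi^\alpha$ is localized in this ball. By Theorem \ref{weights} the finitely many vectors $\psi^\alpha_k$ are then localized in a common ball $\BB$.

Consider the closed real span of all $\psi^\alpha_k(f)$ with $\supp f\subset\WL$. It lies between $K(\WL)$ and $K(\WR)'$, and is invariant under $\Delta_{\WR}^{it}$. A cyclic subspace of a standard subspace that is invariant under the modular group is the whole subspace \cite{L}. So this span equals $K(\WR)'$. It is contained in $K(\WL+a)$ as soon as $\WL+\BB\subset\WL+a$. Proposition \ref{dual} now gives duality.

Each $\psi^\alpha_k$ is a linear combination of boosted copies of a column of $F$, so it is polynomially bounded on each mass shell. Lemma \ref{entire} applies and gives entire functions $A_0,A_1$. For fixed $m$ the function $c=F^*\psi^\alpha_k$ is semialgebraic, by Theorem \ref{gff} and our choice of $F$. Hence $A_0$ and $A_1$ agree almost everywhere on $\RR^{d-1}$ with semialgebraic functions. Their components therefore satisfy nontrivial polynomial equations, which persist on $\CC^{d-1}$. An entire algebraic function is a polynomial, and the last part of Lemma \ref{entire} finishes the proof.
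\end{proof}

\section{Modular action for all wedges}

\begin{prop}\label{loccov}
For generalized free fields, local action implies modular covariance.
\end{prop}

\begin{proof}
By Proposition \ref{loc}, duality holds for all wedges. So the weight components of the $\psi^\alpha$ with respect to any $W\in\WW_0$ are pointlike, and hence so is $\Delta_W^{it}\psi^\alpha$. This means that $\Delta_W^{it}K(W_1)\subset K(\Lambda_W(t)W_1)$. Replacing $t$ by $-t$ gives equality.
\end{proof}

We now return to arbitrary fields. CGMA does not say which permutation of the wedges is induced by $J_W$. Under different hypotheses this permutation is identified in \cite{BDFS,Ku}. We use instead an observation due to Kac \cite{K}, whose short proof we recall.

\begin{lm}\label{kac}
Let a finite dimensional real Lie algebra $\mathfrak g$ act on a complex vector space, and let $w$ be a vector. The set $\mathfrak s$ of all $X\in\mathfrak g$ for which $w,Xw,X^2w,\dots$ span a finite dimensional space is a subalgebra.
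\end{lm}

\begin{proof}
The operator $\operatorname{ad}X$ is locally finite on the enveloping algebra $\mathcal U(\mathfrak g)$. Hence $X\in\mathfrak s$ if and only if $X$ is locally finite on $\mathcal U(\mathfrak g)w$. In that case $e^{sX}$ is defined on this space, and conjugation with it shows that $e^{s\operatorname{ad}X}\mathfrak s=\mathfrak s$. So the linear span $\mathfrak s_1$ of $\mathfrak s$ is a subalgebra. Choose a basis of $\mathfrak s_1$ in $\mathfrak s$. By the Poincar\'e-Birkhoff-Witt theorem $\mathcal U(\mathfrak s_1)w$ is finite dimensional, and so $\mathfrak s_1=\mathfrak s$.
\end{proof}

\begin{prop}\label{refl}
CGMA implies $J_W\MM(W_1)J_W=\MM(j_WW_1)$ for all wedges $W,W_1$. In particular it implies wedge duality.
\end{prop}

\begin{proof}
We may take $W\in\WW_0$, and we write $J,j$ for $J_W,j_W$. Let $W_1\in\WW_0$ and $J\MM(jW_1)J=\MM(W_2)$. Then $\Delta_{W_2}^{it}=J\Delta_{jW_1}^{-it}J$, and this acts on the translations as $\Lambda_{W_1}(t)$. Since $T$ is faithful, $W_2=W_1+b$ for some $b$, which may depend on $W_1$.

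Choose a nonzero $\psi=\psi^\alpha$, and consider the tempered distribution
\[
w(x)=\langle T(x)\psi,J\psi\rangle=\sum_{k,l}(-1)^l\langle T(x)\psi_k,\psi_l\rangle ,
\]
where the weight components refer to $W$. Under $x\mapsto\Lambda_W(t)^{-1}x$ the term with indices $k,l$ is multiplied by $e^{2\pi(k+l)t}$. If $k$ is the largest index with $\psi_k\neq0$, then the only term of weight $2k$ is $\pm\langle T(x)\psi_k,\psi_k\rangle$. Hence $w\neq0$.

The Poincar\'e Lie algebra acts on distributions. Let $\mathfrak s$ be the subalgebra that Lemma \ref{kac} attaches to $w$. We have just seen that it contains the generator of $\Lambda_W$. It also contains the generator of $\Lambda_{W_1+b}$. Indeed,
\[
w(\Lambda_{W_1+b}(t)^{-1}x)=\langle T(x)\Delta_{W_1}^{it}\psi,\Delta_{W_1+b}^{it}J\psi\rangle=\langle T(x)\Delta_{W_1}^{it}\psi,J\Delta_{jW_1}^{-it}\psi\rangle ,
\]
and by Theorem \ref{weights} these distributions span a finite dimensional space. As $W_1$ is arbitrary, $\mathfrak s$ projects onto the Lorentz algebra.

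The translations in $\mathfrak s$ therefore form a Lorentz invariant subspace of $\RR^d$. If this were all of $\RR^d$, the Fourier transform of $w$ would have finite support. But it is a nonzero measure without atoms, because $P$ has no eigenvector besides $\Omega$ and $\psi(f)\perp\Omega$. So $\mathfrak s$ is a complement to the translations. By the Levi-Malcev theorem it is the stabilizer of a point $c$.

It follows that $c$ lies on the edge of $W$ and on the edges of all the wedges $W_1+b$. Thus $jc=c$, and $J\MM(W_1)J=\MM(jW_1+c)$ for every wedge $W_1$. Applying this twice, we find that $T(2c)$ normalizes every wedge algebra. It then commutes with all modular groups, and $c=0$ by (\ref{bor}).
\end{proof}

The next step is the central one. It expresses the modular group as a product of modular conjugations.

\begin{prop}\label{cgma}
CGMA implies modular covariance.
\end{prop}

\begin{proof}
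It suffices to treat $W=\WR$. Consider the homomorphism from $SL(2,\RR)$ to the Lorentz group of the coordinates $x_0,x_1,x_2$ that sends ${\rm diag}(s,s^{-1})$ to $\Lambda_W(t)$, where $s^2=e^{-2\pi t}$. Let $\nu(s)$ and $\bar\nu(s)$ be the images of $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$. Then
\[
\Lambda_W(t)\nu(s)\Lambda_W(-t)=\nu(e^{-2\pi t}s),\qquad j_W\nu(s)j_W=\nu(-s).
\]
Put $W_s=\nu(s)W$, $I(s)=J_{W_s}$ and $u(s)=I(s/2)I(0)$. By Proposition \ref{refl}, $u(s)$ acts on wedge algebras and on translations as $\nu(s)$. Moreover, all $I(s)$ preserve $\FF_n$.

By the same proposition and duality, $I(s)I(s')I(s)=I(2s-s')$. Therefore $I((k+1)s)I(ks)$ is independent of the integer $k$, and
\begin{equation}\label{power}
u(ks)=u(s)^k\qquad(k\in\mathbb Z).
\end{equation}

We claim that $u(s)$ is unipotent on $\FF_n$. For an integer $k$ let
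\[
\FF_n^{k}(s)=\{\psi\in\FF_n:\ \|\Delta_{W_s}^{it}\psi\|_{-n}=O(e^{2\pi kt})\hbox{ as }t\to+\infty\}.
\]
By Theorem \ref{weights} this is the space of those $\psi\in\FF_n$ whose weight components with respect to $W_s$ vanish above $k$. It equals $\FF_n$ for $k=n$ and is zero for $k<-n$. By (\ref{dec}), $I(s)-(-1)^k$ maps $\FF_n^k(s)$ into $\FF_n^{k-1}(s)$.

Now $\Delta_{W_s}^{it}\Delta_W^{-it}$ acts on the translations as $\nu(s-e^{-2\pi t}s)$, which stays bounded for $t\geq0$. So this operator and its inverse are bounded on $\HH_{-n}$, uniformly for $t\geq0$. Hence $\FF_n^k(s)$ does not depend on $s$. The operators $I(s/2)$ and $I(0)$ thus act by the same sign on each quotient of one and the same filtration. This proves $(u(s)-1)^{2n+1}=0$ on $\FF_n$.

Let $L=\log u(1)$, a nilpotent operator on $\FF_n$. Taking logarithms in (\ref{power}) we obtain $u(s)=\exp(sL)$ on $\FF_n$ for all rational $s$. Define $\bar u(s)$ in the same way, with $\bar\nu$ in place of $\nu$. The same argument, with $t\to-\infty$, gives $\bar u(s)=\exp(s\bar L)$ for rational $s$, with $\bar L$ nilpotent. For rational $s>0$ put
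\[
h(s)=u(s)\,\bar u(-s^{-1})\,u(s)\,\bigl[u(1)\,\bar u(-1)\,u(1)\bigr]^{-1}.
\]
The corresponding product in $SL(2,\RR)$ is ${\rm diag}(s,s^{-1})$. So $h(s)$ acts on all wedge algebras and on the translations as $\Lambda_W(t)$. On $\FF_n$ it is a Laurent polynomial in $s$. Lemma \ref{rigid} gives $h(s)=\Delta_W^{it}$, and this proves modular covariance for a dense set of $t$.

Finally let $t$ be arbitrary, and let $t_j\to t$ with $t_j$ in this dense set. If $\OO$ is relatively compact in a wedge $W_1$, then $\OO\subset\Lambda_W(t-t_j)W_1$ for large $j$. Hence $\Delta_W^{it_j}\MM(\OO)\Delta_W^{-it_j}\subset\MM(\Lambda_W(t)W_1)$, and the same holds in the limit. These algebras $\MM(\OO)$ generate $\MM(W_1)$. The opposite inclusion follows on replacing $t$ by $-t$.
\end{proof}

For the converse we use the following known result.

\begin{thm}[\cite{BGL,GL,MN}]\label{known}
Modular covariance implies wedge duality. It also implies that $T$ extends to a continuous unitary representation $U$ of the proper orthochronous Poincar\'e group with
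\[
U(\Lambda_W(t))=\Delta_W^{it},\qquad J_WU(g)J_W=U(j_Wgj_W).
\]
\end{thm}

In detail, duality follows from Takesaki's theorem. The representation of the covering group is constructed in \cite{BGL} for $d\geq3$; one applies that result to the local net formed by the intersections of wedge algebras. The relation with $J_W$ is proved in \cite{GL} for $d=4$. For general $d$ it is the Euler element theorem of \cite{MN}. Its hypotheses are that $U$ has discrete kernel and that $\bigcap_gU(g)H(W)$, taken over a neighbourhood of the identity, is cyclic. They hold by the faithfulness of $T$ and the Reeh-Schlieder theorem. Lastly, a rotation by $\pi$ that maps $W$ to $W'$ commutes with $J_W=J_{W'}$ and is also inverted by $J_W$. So the rotation by $2\pi$ is represented trivially.

\begin{prop}\label{lor}
Modular covariance is equivalent to Lorentz covariance. It implies CGMA, and it implies that each $\Delta_W^{it}$ is a product of two modular conjugations of wedges.
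\end{prop}

\begin{proof}
Assume modular covariance. By Theorem \ref{known},
\[
J_W\MM(gW)J_W=\MM(j_Wgj_WW')=\MM(j_WgW),
\]
which is CGMA. If $W_1=\{|x_0|<x_2\}$ and $g=\Lambda_{\WR}(t/2)$, then $J_{gW_1}J_{W_1}=U(g^2)=\Delta_{\WR}^{it}$.

The Lorentz group acts on $\FF_n$. It is a finite product of subgroups $\Lambda_{W_i}(\RR)$ with $W_i\in\WW_0$. Indeed, the boost generators span its Lie algebra, so some such product contains a neighbourhood of the identity. A longer product then contains the compact rotation group, and every Lorentz transformation is a product of a rotation, a boost $\Lambda_{\WR}(t)$ and another rotation. By Theorem \ref{weights}, each factor moves a finite dimensional subspace of $\FF_n$ within a finite dimensional subspace. So the orbit of $\psi^\alpha$ spans a finite dimensional space, and Lorentz covariance holds.

Conversely, assume Lorentz covariance. The orbit of $\psi^\alpha$ spans a finite dimensional space of pointlike vectors. In a finite dimensional representation of $SL(2,\RR)$ the element ${\rm diag}(s,s^{-1})$ acts by a Laurent polynomial in $s$. Hence Lemma \ref{rigid} applies to $h(s)=U(\Lambda_W(t))$, and gives $U(\Lambda_W(t))=\Delta_W^{it}$.
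\end{proof}

\section{Duality for all wedges}

It remains to locate wedge duality among these conditions. In this section the field is a generalized free field. The following lemma replaces, and sharpens, the lemma on zeros of polynomials in \cite{GY}. By a {\it complex light ray} we mean a line $\CC\ell$ with $\ell$ real and light-like.

\begin{lm}\label{hyper}
Let $Y\subset Q_m$ be an irreducible algebraic set of dimension $d-2$. If $d=3$ and $m=0$, assume that $Y$ is not a complex light ray. Then there is a nonempty open set of wedges in $\WW_0$ with the following property: in a Lorentz frame where the wedge is $\WR$, the values of $\hat p$ at the non-real points of $Y$ include a nonempty open subset of $\RR^{d-2}$.
\end{lm}

\begin{proof}
Suppose first that $Y$ has a smooth point $p$ for which $\im p$ is not in the tangent space $T_pY$. Choose a real time-like vector $v$ outside the hyperplane $T_pY+\CC\im p$. The real plane $\Pi$ spanned by $v$ and $\im p$ is time-like, and its complexification is transversal to $T_pY$. Take a wedge with edge $\Pi^\perp$. Then $\hat p$ is the projection along $\Pi$. It maps a neighbourhood of $p$ in $Y$, consisting of non-real points, biholomorphically onto a neighbourhood of a real point. By the inverse function theorem the image still contains a real open set if $\Pi$ is changed slightly.

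Suppose now that $p-\bar p\in T_pY$ at all smooth points. Let $p(u)$ be a local holomorphic parametrization of $Y$, and let $\omega(u)$ be any holomorphic family of linear forms that annihilate $T_{p(u)}Y$. The holomorphic function
\[
(u,u')\mapsto\omega(u)\bigl(p(u)-\overline{p(\bar u')}\bigr)
\]
vanishes for $u'=\bar u$, and hence identically. So $\bar Y\subset p(u)+T_{p(u)}Y$ for every $u$. The dimensions agree, so $\bar Y$ is equal to this affine space. It contains all points $p(u)$, and thus $Y=\bar Y$ is the complexification of a real affine space of dimension $d-2\geq1$. But the real mass shell contains no line if $m>0$, and only lines through the origin if $m=0$. So we are in the excluded case.
\end{proof}

\begin{prop}\label{crit}
Wedge duality holds if and only if, for $\rho$-almost all $m$, the set $Z_m$ has no irreducible component of dimension $d-2$, except for complex light rays in the case $d=3$, $m=0$.
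\end{prop}

\begin{proof}
By Proposition \ref{dual}, duality for a given wedge means that for almost all $(m,\hat p)$ the set $Z_m$ has no non-real point over $\hat p$. A component of dimension less than $d-2$ lies over a proper algebraic subset of $\CC^{d-2}$, whose real points form a null set. A non-real point of a complex light ray has real $\hat p$ only if $\hat p=0$. So the condition is sufficient. For necessity, use duality for a countable dense set of wedges and apply Lemma \ref{hyper}.
\end{proof}

For one component we recover the result of \cite{GY}. We also find all solutions in the massless three dimensional case, for which \cite{GY} gives examples.

\begin{prop}\label{one}
Let $N=1$. Wedge duality holds if and only if $M$ is constant on $\rho$-almost every mass shell, with one exception: for $d=3$ and $m=0$ it may also be a product of an even number of factors $\ell\cdot p$, with future directed light-like vectors $\ell$. In all these cases modular covariance holds.
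\end{prop}

\begin{proof}
Sufficiency is clear from Proposition \ref{crit}. For necessity we discard the masses with $M=0$. Then $Z_m$ is empty or of pure dimension $d-2$, so it is empty outside the exceptional case. A polynomial without zeros is constant on each complex line in $Q_m$. For $m=0$ these lines join every point to the origin. For $m>0$ their directions span every tangent space. In both cases $M$ is constant.

For $d=3$ and $m=0$ write $p=(\xi^2+\eta^2,\xi^2-\eta^2,2\xi\eta)$. By Proposition \ref{crit}, $M$ is a constant times a product of real linear forms in $(\xi,\eta)$. By positivity each of them occurs to an even power, and since $M$ is even in $p$ the total degree is a multiple $4\kappa$ of four. The square of a real linear form is $\ell\cdot p$ with $\ell$ future directed and light-like. So $M$ has the stated form. Moreover $M=q^2$, with $q$ a real homogeneous polynomial of degree $\kappa$ in $p$.

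Thus in Theorem \ref{gff} we can use the same $F$ for all wedges, namely $F=\sqrt M$ or, in the exceptional case, $F=i^\kappa q$. All the spaces $K(W)$ are then those of a covariant scalar field, for which modular covariance holds.
\end{proof}

With two components, a matrix can have constant determinant without admitting a polynomial factorization.

\medskip\noindent{\large\bf Example}\medskip

Let $d\geq3$, and let $\rho$ be concentrated at one mass $m\geq0$. With $z=p_0-p_1$ and $y=p_2$ put
\[
M=\begin{pmatrix}4+y^2+y^2z^2& yz(1+y^2)+iy(1+y^2z^2)\\[2pt] yz(1+y^2)-iy(1+y^2z^2)&1+y^4z^2\end{pmatrix}.
\]
This is Parimala's matrix \cite{P} in Hermitian form. It satisfies $M(-p)=M(p)^T$ and $\det M=4$, and it is positive definite for real $p$. So it defines a free field with two components. Since $Z_m$ is empty, {\it wedge duality holds for all wedges}.

Multiplying out, one checks that $M=F^*F$ for real $p$, where $F=F_0+zF_1$ and
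\[
F_0=\begin{pmatrix}2&0\\-iy&1\end{pmatrix},\qquad
F_1=\frac{y}{1+y^2}\begin{pmatrix}-2iy\\1-y^2\end{pmatrix}\begin{pmatrix}1&iy\end{pmatrix}.
\]
We have $\det F=2$ and $F(-p)=\overline{F(p)}$, so Theorem \ref{gff} applies. The first column $\chi$ of $zF_1$ is a weight component of $\psi=\psi^1$. The second entry of $F^*\chi$ is
\[
zy\,\frac{1-y^2}{1+y^2}-iy^3z^2 .
\]
It has a pole on $Q_m$ at $z=1$, $y=i$, so it does not agree with a polynomial on the mass shell. By Lemma \ref{entire}, $\chi$ is not pointlike. Under modular covariance all weight components would be pointlike, by Theorem \ref{weights}. So {\it modular covariance fails}.

The symmetry is not restored by any other choice of implementation. Let $\Lambda=\Lambda_{\WR}(t)$ with $t\neq0$. Suppose that a unitary $U$ fixes $\Omega$ and acts on the translations and on all wedge algebras as $\Lambda$. It preserves $\HH^{(1)}$, which is the eigenspace of $P^2$ for the eigenvalue $m^2$ in $\Omega^\perp$. The vectors $U^j\psi$, $j\in\mathbb Z$, are pointlike, and $|(U^j\psi)(p)|=|\psi(\Lambda^{-j}p)|$ almost everywhere. So $F^*U^j\psi=O(p_0^6)$, and by Lemma \ref{entire} these functions are polynomials of degree at most six. The $U^j\psi$ therefore span a finite dimensional real space $\DD$ of pointlike vectors.

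Now $U$ commutes with $\Delta_{\WR}^{it}$, and differs from it by an isometry of $\HH_{-n}$. On the space of $k$-th weight components of elements of $\DD$, its eigenvalues thus have modulus $e^{2\pi kt}$. These moduli are distinct, so on $\DD$ the passage to a weight component is a real polynomial in $U$. Hence $\chi\in\DD$, a contradiction.

Adding independent free scalar fields of mass $m$ gives examples with any $N\geq2$.

\medskip

Propositions \ref{loccov}, \ref{refl}, \ref{cgma}, \ref{lor} and \ref{one}, the example, and the obvious fact that modular covariance implies local action, together give our result.

\begin{thm}\label{main}
Let $d\geq3$. For translation covariant Wightman fields as in Section 2, with any number of components and any mass spectrum, the following are equivalent:
\begin{itemize}
\item[(i)] CGMA,
\item[(ii)] modular covariance,
\item[(iii)] Lorentz covariance.
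\end{itemize}
They imply the modular stability condition, and they imply
\begin{itemize}
\item[(iv)] local action of the modular groups of all wedges,
\item[(v)] wedge duality for all wedges.
\end{itemize}
For generalized free fields with $N<\infty$ components, (i)--(iv) are equivalent, and (v) is equivalent to the algebraic condition of Proposition \ref{crit}. If $N=1$, all five conditions are equivalent. For every $N\geq2$ and every $m\geq0$ there is a free field of mass $m$ with $N$ components that satisfies (v) and none of (i)--(iv).
\end{thm}

\end{document}
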